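\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{asump}{Assumption}[section]

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{c_{\Lambda}}

\title{A short proof of super-resolution for a system of sub-wavelength Helmholtz resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ammari and Zhang on super-resolution by time-reversal above an array of Helmholtz resonators. One block elimination reduces the scattering problem to a matrix. The imaging functional is then evaluated on a contour in the upper half of the frequency plane, where this matrix is scalar to leading order. The argument does not locate the resonances, needs no genericity assumption on the array, and gives an explicit error bound. The expansions of the resonances and of the Green function follow from the same matrix by the classical Rouch\'e theorem and the maximum principle. Several errors in the original formulas are corrected.
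\end{abstract}

\medskip
\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B34, 35C20.}

\noindent{\footnotesize Keywords: super-resolution, Helmholtz resonator, time-reversal, Green function, contour deformation.}

\tableofcontents

\section{Introduction}

A wave that is recorded far from its source, reversed in time and sent back refocuses on the source. The shape of the focal spot is governed by the imaginary part of the Green function, and in a homogeneous medium its width is about half a wavelength. Lemoult, Fink and Lerosey \cite{LFL} obtained much smaller spots by placing the source above an array of acoustic resonators.

The study of a cavity with a small opening goes back to Helmholtz and Rayleigh \cite{Ray}. Gadyl'shin \cite{Gad} expanded its resonances by matched asymptotics, and Popov \cite{Pop} modelled the opening by a point interaction. Ammari and Zhang \cite{AZ} gave the mathematical explanation of the experiment in \cite{LFL}; see also the monograph \cite{book}. For $M$ resonators with apertures of size $\e$, they find $2M$ resonances of size $\sqrt\e$ by means of the operator-valued Rouch\'e theorem, a matrix square root and an expansion of the characteristic vectors. They then expand the Green function in resonant modes and integrate it against the signal, one resonance peak at a time. The result is their main theorem \cite[Theorem 2.3]{AZ}: the imaging functional contains a term that varies on the scale of the array, far below the wavelength.

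Related problems have since been treated by other methods. For bubbles, a point scatterer approximation is derived in \cite{AFGLZ}, and Feppon and Ammari \cite{FA} obtain resonances and modal decompositions from an exact finite-dimensional reduction. Holes in a slab are studied by Fourier matching in \cite{LWZ}, and a planar Dirichlet resonator by a Grushin problem in \cite{YZ}. In the time domain, Mantile and Posilicano \cite{MP} and Li and Sini \cite{LS} use the Laplace transform to describe the wave scattered by one small resonant inclusion.

Our aim is to simplify the proof of the results of \cite{AZ}. The key observation is that the signal lasts for a time $O(\e^{-1/2})$, so that the frequency integral can be moved to the height $\Im k=\sqrt\e$ at a bounded cost. The resonances form two clusters of diameter $O(\e^{3/2})$. Seen from that height, each cluster is a single pole and the resonators do not interact. The main theorem thus reduces to the two residues of a scalar function. The modal expansion is no longer needed for it, but we also give a brief proof of that expansion, in which the maximum principle controls the remainder.

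The integral equation on the apertures, its rescaling and the capacity are taken from \cite{AZ}. Reduction to a matrix is in the spirit of \cite{FA}, the splitting of a flux into an equilibrium density and a part of zero mean is also used in \cite{LS}, and passing to complex frequencies is the classical device behind \cite{MP,LS}. What we add is their use to remove the resonance analysis from the super-resolution theorem. No lemma of \cite{AZ} is assumed.

The three theorems of \cite{AZ} are not correct exactly as printed. A factor $-1/2$ is missing from the Green function, a constant and a limit of integration must be changed in the main theorem, and the single-frequency formula has a different leading term. We prove the corrected statements, under the same or weaker hypotheses and with remainders at least as small. Appendix \ref{app} lists and justifies the changes.

Section \ref{sec-main} describes the model and states the results, with the numbering of \cite{AZ}. Section \ref{sec-pot} contains three elementary facts from potential theory. In Section \ref{sec-multi} we reduce the problem to a matrix and derive the resonances and the Green function. The super-resolution theorems are proved in Section \ref{sec-SR}, which uses Section \ref{sec-red} but nothing else from Section \ref{sec-multi}. A few remarks close the paper.

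\section{Time-reversal and main results}\label{sec-main}

\subsection{Time-reversal with a system of Helmholtz resonators}

Let $D=\{x_1^2+x_2^2<1\}\times(-h,0)$, and let $\Lambda$ be a bounded smooth domain of the plane $\{x_3=0\}$ containing the origin. Fix points $z^{(1)},\dots,z^{(M)}$ of this plane such that the cavities $D_j=D+z^{(j)}$ are disjoint. Set
\[
\Omega^{ex}=\{x_3>0\},\qquad \Lambda_\e=\bigcup_j\,(z^{(j)}+\e\Lambda),\qquad
\Omega_\e=\Omega^{ex}\cup\Lambda_\e\cup\bigcup_j D_j .
\]
We write $G_\e(x,x_0,k)$ for the outgoing solution of
\[
-(\Delta+k^2)G_\e=\delta_{x_0}\ \text{ in }\Omega_\e,\qquad \partial_\nu G_\e=0\ \text{ on }\partial\Omega_\e,
\]
and $G^{ex}_\e$ for its restriction to $\Omega^{ex}$. A source at $x_0$ emits a real signal $f$, with Fourier transform $\check f(k)=\int f(\tau)e^{ik\tau}d\tau$. The time-reversed field at the point $x$ and time $t$ is described, up to a constant factor, by the imaging functional of \cite{AZ},
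\[
I=\int_0^\infty \Im G^{ex}_\e(x,x_0,k)\,s(k)\,dk,\qquad s(k)=\Im\big(\check f(k)e^{ikt}\big).
\]

\subsection{Notation and preliminaries}

Let $k_1^2$ be the first nonzero Neumann eigenvalue of $-\Delta$ in $D$, and let $W=\{k\in\C:|k|\le k_1/2\}$. The points $x$ and $x_0$ range over a fixed compact subset of $\overline{\Omega^{ex}}\setminus\{z^{(1)},\dots,z^{(M)}\}$. Throughout, $\e$ is sufficiently small, and $O(\cdot)$ is uniform in $x$, $x_0$ and $k\in W$.

The Neumann Green functions of $D$ and $\Omega^{ex}$ are denoted by $G^{in}$ and $G^{ex}$. If $y^*$ is the mirror image of $y$ in $\{x_3=0\}$, then
\[
G^{ex}(x,y,k)=\frac{e^{ik|x-y|}}{4\pi|x-y|}+\frac{e^{ik|x-y^*|}}{4\pi|x-y^*|}.
\]
Two real constants are defined in Section \ref{sec-pot}: the capacity $\cl>0$ of $\Lambda$, and the value $\alpha_0$ at the origin of the regular part of $G^{in}$. We put
\[
\tau_1=\sqrt{\cl/|D|},\qquad k_\e=\tau_1\sqrt\e,\qquad \cG(x,k)=\big(G^{ex}(x,z^{(j)},k)\big)_{j=1}^M\in\C^M .
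\]
With $\one=(1,\dots,1)^t$, define the matrices $T$ and $S$ by
\[
T_{ij}=\frac1{2\pi|z^{(i)}-z^{(j)}|}\quad(i\ne j),\qquad T_{ii}=0,\qquad S=\frac{i}{2\pi}\one\one^t .
\]
Scalars added to matrices stand for multiples of the identity. Let $Y_1,\dots,Y_M$ be a real orthonormal basis with $TY_j=\beta_jY_j$, and set
\begin{gather*}
\tau_{3,j}=-\frac12(\alpha_0+\beta_j)\tau_1\cl,\qquad
\tau_{4,j}=-\frac{\cl^2}{2|D|}Y_j^tSY_j,\\
\zeta_j(x,x_0,k)=\cG(x,k)^tY_jY_j^t\cG(x_0,k).
\end{gather*}

\subsection{Main results on the resonances and the Green function}

As in \cite{AZ}, a resonance is a number $k\neq0$ at which the integral operator $\cA(k)$ on the apertures, given by \eqref{kernel}, is not invertible. It has order one if $\cA^{-1}$ has a simple pole there with a residue of rank one. The following assumption of \cite{AZ} is made in the next two statements only.

\begin{asump}\label{simple}
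The eigenvalues $\beta_1,\dots,\beta_M$ are distinct.
\end{asump}

\begin{prop}\label{prop-res}
The disc $W$ contains exactly $2M$ resonances. They have order one and satisfy
\[
k^\pm_{\e,j}=\pm\tau_1\e^{1/2}\pm\tau_{3,j}\e^{3/2}+\tau_{4,j}\e^2+O(\e^{5/2}),\qquad 1\le j\le M .
\]
\end{prop}

\begin{thm}\label{thm-green}
For every $k\in W$ that is not a resonance, and in particular for every real $k\in W$,
\begin{align*}
G^{ex}_\e(x,x_0,k)={}&G^{ex}(x,x_0,k)-\e\cl\,\cG(x,k)^t\cG(x_0,k)\\
&-\frac{(\cl\e)^{3/2}}{2\sqrt{|D|}}\sum_{j=1}^M\Big(\frac1{k-k^+_{\e,j}}-\frac1{k-k^-_{\e,j}}\Big)\zeta_j(x,x_0,k)\\
&+\sum_{j=1}^M\Big(\frac{O(\e^2)}{k-k^+_{\e,j}}+\frac{O(\e^2)}{k-k^-_{\e,j}}\Big)+O(\e^2).
\end{align*}
\end{thm}

\subsection{Main results on the super-resolution}

We begin with a single frequency.

\begin{thm}\label{thm-single}
Suppose that no $\tau_{3,j}$ vanishes, and let $p(x)=\one^t(\alpha_0+T)^{-1}\cG(x,0)$. At $k=\tau_1\sqrt\e$,
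\[
\Im G^{ex}_\e(x,x_0,k)=\frac{\sin k|x-x_0|}{2\pi|x-x_0|}
+\frac{\tau_1\sqrt\e}{2\pi}\big(p(x)p(x_0)-p(x)-p(x_0)\big)+O(\e).
\]
\end{thm}

Next we take a broadband signal $f(\tau)=\e^{1/4}F(\e^{1/2}\tau)$. The real function $F$ may depend on $\e$, and we assume that
\begin{equation}\label{signal}
\operatorname{supp}F\subset[0,C_1],\qquad \|F\|_{H^2(\R)}=O(1),\qquad |t|\le C_2\e^{-1/2},
\end{equation}
where $C_1$ and $C_2$ are arbitrary fixed constants.

\begin{definition}
The signal is quasi-stationary if \eqref{signal} holds and, for some $\delta\in(0,\frac12)$,
\begin{align}
\int_{\e^{-\delta}}^\infty|\check F(\omega)|\,d\omega&=o(\e),\label{quasi1}\\
\int_{k_1/2}^\infty\Im G^{ex}_\e(x,x_0,k)\,s(k)\,dk&=o(\e^{5/4}).\label{quasi2}
\end{align}
\end{definition}

The main theorem concerns the quantity
\[
I_{\rm res}=\frac{\cl^{3/2}}{\sqrt{|D|}}\,\e^{5/4}\,\Im\big(\check F(\tau_1)e^{i\tau_1\sqrt\e t}\big)
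\sum_{j=1}^M\frac1{8\pi|x-z^{(j)}|\,|x_0-z^{(j)}|}.
\]

\begin{thm}\label{thm-main}
Under \eqref{signal} alone,
\begin{equation}\label{band}
\int_0^{k_1/2}\Im\big(G^{ex}_\e-G^{ex}\big)(x,x_0,k)\,s(k)\,dk=I_{\rm res}+O(\e^{7/4}|\ln\e|).
\end{equation}
If the signal is quasi-stationary, then
\begin{equation}\label{full}
I=\int_0^{\e^{1/2-\delta}}\Im G^{ex}(x,x_0,k)\,s(k)\,dk+I_{\rm res}+o(\e^{5/4}).
\end{equation}
In \eqref{full}, $\Im G^{ex}$ may be replaced by $\frac{\sin k|x-x_0|}{2\pi|x-x_0|}$ if $F$ is independent of $\e$, or if one of $x,x_0$ lies in the plane $\{x_3=0\}$.
\end{thm}

The integral in \eqref{full} contains only wavelengths larger than $\e^{\delta-1/2}$. The profile of $I_{\rm res}$ varies over distances of order one and is largest near the apertures closest to the source. This is the super-resolution effect.

\section{Preliminaries on potential theory}\label{sec-pot}

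Let $V$ be the space of distributions in $H^{-1/2}(\R^2)$ supported in $\overline\Lambda$. Its dual is $V^*=H^{1/2}(\Lambda)$ \cite[Chapter 3]{McL}, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing. Let $V_0=\{\phi\in V:\langle1,\phi\rangle=0\}$, and let $\cL$ be the operator on $\Lambda$ with the symmetric kernel $1/(\pi|\xi-\eta|)$.

\begin{lem}\label{lem-L}
The operator $\cL:V\to V^*$ is an isomorphism, and so is the induced operator $\cL_0:V_0\to V_0^*$. Moreover, $\cl:=\langle1,\cL^{-1}1\rangle>0$.
\end{lem}

\begin{proof}
By Plancherel's formula, $\langle\cL\phi,\bar\phi\rangle=\frac1{2\pi^2}\int_{\R^2}|\hat\phi(\theta)|^2|\theta|^{-1}d\theta$. The support condition gives $|\hat\phi(\theta)|\le C\|\phi\|_V$ for $|\theta|\le1$, so this form is equivalent to $\|\phi\|_V^2$. Apply the Lax--Milgram lemma on $V$ and on $V_0$. Finally, $\cl$ is the value of the form at the real density $\cL^{-1}1$.
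\end{proof}

\begin{lem}\label{lem-lip}
Let $B$ be a fixed open disc containing $\overline\Lambda$. A Lipschitz kernel $E$ on $B\times B$ defines an operator $V\to V^*$ of norm at most $C\|E\|_{W^{1,\infty}}$.
\end{lem}

\begin{proof}
After multiplication by a cutoff, $\|E\|_{H^1(\R^4)}\le C\|E\|_{W^{1,\infty}}$. On the other hand $\|\phi\otimes\psi\|_{H^{-1}(\R^4)}\le C\|\phi\|_V\|\psi\|_V$, because $1+|\theta|^2+|\theta'|^2\ge(1+|\theta|^2)^{1/2}(1+|\theta'|^2)^{1/2}$.
\end{proof}

\begin{lem}\label{lem-in}
For $x,y$ near the origin in the plane $\{x_3=0\}$ and $0<|k|<k_1$,
\[
G^{in}(x,y,k)=\frac{\cos k|x-y|}{2\pi|x-y|}-\frac1{|D|k^2}+r(x,y,k).
\]
Here $r$ is smooth in $(x,y)$, holomorphic in $k^2$ for $|k|<k_1$, and real for real $k$. We set $\alpha_0=r(0,0,0)$.
\end{lem}

\begin{proof}
Call the first term $\Phi$. It solves the Helmholtz equation in $D$ and has Neumann datum $\delta_y$ on the top face. Hence $v=G^{in}-\Phi$ solves the Helmholtz equation with Neumann datum $0$ on the top face and $-\partial_\nu\Phi$ on the rest of $\partial D$. This datum is bounded, smooth in $y$, entire in $k^2$ and real for real $k$. On functions of zero mean the Neumann resolvent is holomorphic in $k^2$ for $|k|<k_1$, so the same is true of $v$ minus its mean. The mean is determined by $-k^2\int_DG^{in}dx=1$. It follows that $r=v+1/(|D|k^2)$ is holomorphic in $k^2$ and smooth in $y$, with values in $H^1(D)$. It solves $(\Delta+k^2)r=1/|D|$ with $\partial_\nu r=0$ on the top face. Even reflection across that face and interior elliptic estimates give the smoothness in $x$.
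\end{proof}

\section{The system of resonators}\label{sec-multi}

\subsection{Reduction to a matrix}\label{sec-red}

Write $U(k)=G^{ex}_\e(x,x_0,k)-G^{ex}(x,x_0,k)$, and let $\mu=-\partial_{x_3}G_\e(\cdot,x_0,k)$ on $\Lambda_\e$. By Green's formula, $G_\e$ equals
\begin{equation}\label{rep}
\begin{aligned}
&G^{ex}(\cdot,x_0,k)+\int_{\Lambda_\e}G^{ex}(\cdot,y,k)\mu(y)\,dy&&\text{in }\Omega^{ex},\\
&-\int_{z^{(j)}+\e\Lambda}G^{in}(\cdot-z^{(j)},y-z^{(j)},k)\mu(y)\,dy&&\text{in }D_j.
\end{aligned}
\end{equation}
Conversely, \eqref{rep} solves the problem in $\Omega_\e$ whenever the two traces agree on $\Lambda_\e$. Put
\[
\phi_j(\eta)=\e^2\mu(z^{(j)}+\e\eta),\qquad g_x(\eta)=\big(G^{ex}(x,z^{(j)}+\e\eta,k)\big)_{j=1}^M .
\]
The matching condition then reads $\cA(k)\phi=-g_{x_0}$, where $\cA(k):V^M\to(V^*)^M$ has the kernel
\begin{equation}\label{kernel}
\cA_{ij}(\xi,\eta)=G^{ex}(z^{(i)}+\e\xi,z^{(j)}+\e\eta,k)+\delta_{ij}G^{in}(\e\xi,\e\eta,k).
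\end{equation}
Therefore $U=-\langle g_x,\cA^{-1}g_{x_0}\rangle$. This formula also continues $U$ to $\Im k<0$.

Define
\[
\gamma(k)=\frac1{\e\cl}-\frac1{|D|k^2}=\frac1{\e\cl}\Big(1-\frac{k_\e^2}{k^2}\Big),
\]
and let $N(k)$ be the matrix with $N_{jj}=r(0,0,k)+\frac{ik}{2\pi}$ and $N_{ij}=G^{ex}(z^{(i)},z^{(j)},k)$ for $i\ne j$. It is holomorphic near $W$ and independent of $\e$. Since $r$ is even in $k$,
\begin{equation}\label{N}
N(k)=\alpha_0+T+kS+O(k^2).
\end{equation}

\begin{lem}\label{lem-red}
There is an $M\times M$ matrix
\begin{equation}\label{Gamma}
\Gamma(k)=\gamma(k)+N(k)+O(\e)
\end{equation}
such that the resonances in $W$ are the zeros of $\det\Gamma$, simple zeros are resonances of order one, and
\begin{equation}\label{U}
U(k)=-\big(\cG(x,k)+O(\e)\big)^t\,\Gamma(k)^{-1}\big(\cG(x_0,k)+O(\e)\big)+O(\e^3).
\end{equation}
All the remainders are holomorphic near $W$, including at $k=0$.
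\end{lem}

\begin{proof}
The function $(e^{ik\rho}+\cos k\rho-2)/(2\pi\rho)$ is entire in $(k,\rho)$ and equals $ik/(2\pi)$ at $\rho=0$. Lemma \ref{lem-in} therefore gives
\[
\cA_{ij}(\xi,\eta)=\delta_{ij}\Big(\frac1{\e\pi|\xi-\eta|}-\frac1{|D|k^2}\Big)+N_{ij}(k)+O(\e).
\]
The remainder is holomorphic in $k$ and is $O(\e)$ in $W^{1,\infty}(B\times B)$, hence in operator norm by Lemma \ref{lem-lip}.

Let $\phi_*=\cL^{-1}1/\cl$, so that $\langle1,\phi_*\rangle=1$, and decompose $V=\C\phi_*\oplus V_0$. We have $\langle\cL\phi_*,\phi_*\rangle=1/\cl$ and $\langle\cL\phi_*,\psi\rangle=0$ for $\psi\in V_0$. Constant kernels vanish on $V_0$. Thus, on $V^M=\C^M\oplus V_0^M$,
\[
\cA=\begin{pmatrix}\gamma+N&0\\0&\e^{-1}\cL_0\end{pmatrix}+O(\e),\qquad
g_x=\begin{pmatrix}\cG(x,k)\\0\end{pmatrix}+O(\e).
\]
Denote the blocks of $\cA$ by $A_{11},A_{12},A_{21},A_{22}$. By Lemma \ref{lem-L}, $A_{22}$ is invertible on all of $W$, and $A_{22}^{-1}=O(\e)$. Set $\Gamma=A_{11}-A_{12}A_{22}^{-1}A_{21}$, which satisfies \eqref{Gamma}. Block elimination gives
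\[
\cA^{-1}=\begin{pmatrix}1\\-A_{22}^{-1}A_{21}\end{pmatrix}\Gamma^{-1}\begin{pmatrix}1&-A_{12}A_{22}^{-1}\end{pmatrix}
+\begin{pmatrix}0&0\\0&A_{22}^{-1}\end{pmatrix},
\]
and $\cA$ is invertible exactly when $\Gamma$ is. At a simple zero of $\det\Gamma$, the matrix $\Gamma^{-1}$ has a simple pole with a residue of rank one, and hence so has $\cA^{-1}$. Pairing the last formula with $g_x$ and $g_{x_0}$ yields \eqref{U}.
\end{proof}

\begin{lem}\label{lem-off}
{\rm(i)} The functions $\Gamma^{-1}$ and $U$ are holomorphic near $W\cap\{\Im k\ge0\}$, and $U(-k)=\overline{U(k)}$ for real $k$.

{\rm(ii)} If $k\in W$ and $|k\pm k_\e|\ge\sqrt\e$ for both signs, then
\begin{equation}\label{off}
\Gamma(k)^{-1}=\frac{\e\cl k^2}{k^2-k_\e^2}+O(\e^2)=O(\e).
\end{equation}
\end{lem}

\begin{proof}
(i) At $k=0$, the matrix $k^2\Gamma(k)$ is holomorphic and equals $-1/|D|$, so $\Gamma^{-1}$ is holomorphic there. Now let $k\ne0$, $\Im k\ge0$ and $\cA(k)\phi=0$. Formula \eqref{rep} without its source term defines an outgoing solution $u$ of the homogeneous Neumann problem in $\Omega_\e$. If $\Im k>0$, then $u$ decays exponentially and $\int|\nabla u|^2=k^2\int|u|^2$, which forces $u=0$. If $k$ is real, Green's formula and the radiation condition give $\int_{|y|=R,\,y_3>0}|u|^2\to0$ as $R\to\infty$. By Rellich's lemma \cite[Chapter 2]{CK}, a solution of the Helmholtz equation outside a ball whose $L^2$ norm on large spheres tends to zero must vanish. We apply this to the even reflection of $u$, and obtain $u=0$ in $\Omega^{ex}$ by analyticity. In both cases $\phi=0$. So $\cA(k)$ is injective, and the matrix $\Gamma(k)$ is invertible. Finally, replacing a real $k$ by $-k$ conjugates both \eqref{kernel} and $g_x$.

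(ii) The hypothesis gives $|k|\le(1+\tau_1)|k\pm k_\e|$. Hence $1/\gamma=\e\cl k^2/(k^2-k_\e^2)$ is $O(\e)$. Since $\Gamma=\gamma+O(1)$, the Neumann series gives \eqref{off}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-res}}

At a zero of $\det\Gamma$, the number $-\gamma(k)$ is an eigenvalue of the bounded matrix $N+O(\e)$. Hence $k_\e^2/k^2=1+O(\e)$, and every resonance in $W$ has the form
\begin{equation}\label{w}
k=\kappa\Big(1+\frac{\e\cl}2w\Big),\qquad \kappa=\pm k_\e,\quad |w|<R,
\end{equation}
with $R$ independent of $\e$. We take $R>1+\max_j|\alpha_0+\beta_j|$ and fix the sign of $\kappa$. For $|w|\le R$ we have $\gamma=w+O(\e)$, so \eqref{N} and \eqref{Gamma} give
\begin{equation}\label{pencil}
\Gamma=w+\alpha_0+T+\kappa S+O(\e).
\end{equation}
In the basis $(Y_j)$, the off-diagonal entries of this matrix are $O(\sqrt\e)$. The diagonal entries are $w-w_j+O(\e)$, where $w_j=-\alpha_0-\beta_j-\kappa Y_j^tSY_j$. A permutation other than the identity involves at least two off-diagonal entries, so
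\[
\det\Gamma=\prod_{j=1}^M(w-w_j)+O(\e).
\]
Rouch\'e's theorem on $|w|=R$ shows that there are exactly $M$ zeros. By Assumption \ref{simple}, the $w_j$ stay apart as $\e\to0$. The product therefore also dominates the error on each circle $|w-w_j|=C\e$, for a large fixed $C$. So the zeros are simple and equal $w_j+O(\e)$. Substituting them in \eqref{w} gives the stated expansions. \qed

\subsection{Proof of Theorem \ref{thm-green}}

On a small fixed circle around $w=-\alpha_0-\beta_j$, formula \eqref{pencil} gives $\Gamma^{-1}=(w+\alpha_0+T)^{-1}+O(\sqrt\e)$. Integrate over this circle and use $dk=\frac12\kappa\e\cl\,dw$. The residue of $\Gamma^{-1}$ at $k^\pm_{\e,j}$ is then
\begin{equation}\label{res}
P_j^\pm=\pm\frac{(\cl\e)^{3/2}}{2\sqrt{|D|}}\,Y_jY_j^t+O(\e^2).
\end{equation}
The function
\[
H(k)=\Gamma(k)^{-1}-\e\cl-\sum_{j=1}^M\Big(\frac{P_j^+}{k-k^+_{\e,j}}+\frac{P_j^-}{k-k^-_{\e,j}}\Big)
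\]
is holomorphic on $W$. On $\partial W$ we have $\Gamma^{-1}-\e\cl=O(\e^2)$ by \eqref{off}, and each bracket equals $(P_j^++P_j^-)/k+O(\e^2)=O(\e^2)$. By the maximum principle, $H=O(\e^2)$ throughout $W$. Inserting the resulting expression for $\Gamma^{-1}$ and \eqref{res} in \eqref{U} proves the theorem. \qed

\section{Proof of super-resolution}\label{sec-SR}

\subsection{Proof of Theorem \ref{thm-single}}

The real symmetric matrix $N_0=\alpha_0+T$ is invertible because no $\tau_{3,j}$ vanishes. At $k=k_\e$ we have $\gamma=0$, so
\[
\Gamma^{-1}=N_0^{-1}-\frac{ik}{2\pi}N_0^{-1}\one\one^tN_0^{-1}+O(\e),\qquad
\cG(x,k)=\cG(x,0)+\frac{ik}{2\pi}\one+O(\e).
\]
Since $\cG(x,0)$ is real, \eqref{U} gives
\[
\Im U=\frac k{2\pi}\big(p(x)p(x_0)-p(x)-p(x_0)\big)+O(\e).
\]
It remains to note that $\Im G^{ex}(x,x_0,k)$ and $\frac{\sin k|x-x_0|}{2\pi|x-x_0|}$ are both equal to $\frac k{2\pi}+O(k^3)$. \qed

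\subsection{Proof of Theorem \ref{thm-main}}

\emph{Step 1. Moving the contour.} Put $k=\sqrt\e\,\omega$. Then $s(k)=\e^{-1/4}\sigma(\omega)$, where
\[
\sigma(\omega)=\int_0^{C_1}F(u)\sin\big(\omega(u+\sqrt\e\,t)\big)\,du
\]
is an odd entire function. Two integrations by parts and \eqref{signal} give
\begin{equation}\label{sigma}
|\sigma(\omega)|\le C|\omega|^{-2}\qquad\text{for }|\Im\omega|\le1 .
\end{equation}
Let $\rho=k_1/(2\sqrt\e)$. Let $\mathcal C$ be the path from $-\rho$ to $\rho$ along the non-real part of the boundary of $\{|\omega|\le\rho,\ 0\le\Im\omega\le1\}$. Denote the left-hand side of \eqref{band} by $J$. By Lemma \ref{lem-off}(i), the oddness of $\sigma$ and Cauchy's theorem,
\[
J=\frac{\e^{1/4}}{2i}\int_{-\rho}^{\rho}U(\sqrt\e\,\omega)\sigma(\omega)\,d\omega
=\frac{\e^{1/4}}{2i}\int_{\mathcal C}U(\sqrt\e\,\omega)\sigma(\omega)\,d\omega .
\]

\emph{Step 2. Evaluating the integral.} On $\mathcal C$ we have $|\omega|\ge1$ and $|\omega\pm\tau_1|\ge1$, so \eqref{off} applies. Together with \eqref{U} and $\cG(x,k)=\cG(x,0)+O(|k|)$, it gives
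\[
U(\sqrt\e\,\omega)=-\e\cl Z\,\frac{\omega^2}{\omega^2-\tau_1^2}+O(\e^{3/2}|\omega|),\qquad Z=\cG(x,0)^t\cG(x_0,0).
\]
By \eqref{sigma}, the remainder contributes at most $C\e^{7/4}\int_{\mathcal C}|\omega|^{-1}|d\omega|=O(\e^{7/4}|\ln\e|)$ to $J$.

The function $\omega^2\sigma(\omega)/(\omega^2-\tau_1^2)$ is odd. Its integral over $\mathcal C$ therefore equals its integral over the image of $\mathcal C$ under $\omega\mapsto-\omega$. The two paths form a clockwise loop around the poles $\pm\tau_1$, and both residues equal $\tau_1\sigma(\tau_1)/2$. Hence the integral over $\mathcal C$ is $-\pi i\tau_1\sigma(\tau_1)$, and
\[
J=\frac\pi2\,\cl\tau_1\,\e^{5/4}\sigma(\tau_1)Z+O(\e^{7/4}|\ln\e|).
\]
This is \eqref{band}, because
\[
\sigma(\tau_1)=\Im\big(\check F(\tau_1)e^{i\tau_1\sqrt\e t}\big),\qquad
Z=\sum_{j=1}^M\frac1{4\pi^2|x-z^{(j)}|\,|x_0-z^{(j)}|}.
\]

\emph{Step 3. Quasi-stationary signals.} By \eqref{quasi2},
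\[
I=\int_0^{k_1/2}\Im G^{ex}\,s\,dk+J+o(\e^{5/4}).
\]
Since $\Im G^{ex}$ is bounded on $[0,k_1/2]$, the part $k>\e^{1/2-\delta}$ of this integral is at most $C\e^{1/4}\int_{\e^{-\delta}}^\infty|\check F|$. That is $o(\e^{5/4})$ by \eqref{quasi1}, and \eqref{full} follows.

The two kernels in the last assertion coincide if $x$ or $x_0$ lies in the plane, and in general they differ by $O(k^3)$. If $F$ is independent of $\e$, then \eqref{quasi1} says that $\int_R^\infty|\check F|=o(R^{-1/\delta})$. As $1/\delta>2$, the integral $\int_0^\infty\omega^2|\check F|\,d\omega$ is finite. Exchanging the kernels thus changes \eqref{full} by at most
\[
C\e^{7/4}\int_0^{\e^{-\delta}}\omega^3|\check F(\omega)|\,d\omega=O(\e^{7/4-\delta})=o(\e^{5/4}).
\]
The proof is complete. \qed

\section{Concluding remarks}

The proof shows why the broadband formula contains neither the eigenvalues $\beta_j$ nor the radiation losses. A pulse of length $\e^{-1/2}$ is too short to detect either of them, and the only property of $N(k)$ used in Theorem \ref{thm-main} is that it is bounded. In particular, repeated eigenvalues cause no difficulty. Neither do modes with $\Im\tau_{4,j}=0$, such as the antisymmetric mode of two resonators, whose width is not determined by Proposition \ref{prop-res}.

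As in \cite{AZ}, the frequencies above $k_1/2$ are controlled by the hypothesis \eqref{quasi2}, which we have not tried to remove. Formula \eqref{band} does not depend on it.

\appendix
\section{Comparison with the original statements}\label{app}

We refer to the arXiv version of \cite{AZ}, in which $k^+_{\e,j}$ and $k^-_{\e,j}$ are called $k_{0,\e,j,1}$ and $k_{0,\e,j,2}$.

\medskip\noindent\emph{Conventions.} Our sign for the source term is the one that agrees with the kernels used in \cite{AZ}. The matrix $S$ there has an additional diagonal term $\Re\alpha_1$, where $\alpha_1=N_{jj}'(0)$. This term is zero by \eqref{N}, so Proposition \ref{prop-res} is unchanged.

\medskip\noindent\emph{Theorem \ref{thm-green}.} The printed resonant term is $-2$ times ours. The discrepancy arises from the partial fraction decomposition of $1/(k^2-k_\e^2)$. It can be tested at $k=0$, where no net flux enters a cavity: $\Gamma^{-1}(0)=0$, and so $U(0)=O(\e^3)$. In our formula the two terms of order $\e$ cancel at $k=0$. In the printed one they add up to $-3\e\cl Z$.

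\medskip\noindent\emph{Theorem \ref{thm-single}.} The printed correction term is
\[
\cl^{3/2}|D|^{-1/2}\e^{1/2}\sum_j\frac{\Im\tau_{4,j}}{\tau_{3,j}^2}\,\zeta_j(x,x_0,0),
\]
which also requires $\tau_{3,j}\neq0$. For $M=1$ and $x=x_0$ it would give $\Im G^{ex}_\e=\frac k{2\pi}(1-2p(x)^2)+O(\e)$. This is negative at fixed points close to the aperture, whereas $\Im G^{ex}_\e(x,x,k)$ is proportional to the radiated power and is nonnegative. Our formula gives $\frac k{2\pi}(1-p(x))^2+O(\e)$.

\medskip\noindent\emph{Theorem \ref{thm-main}.} The printed denominator in $I_{\rm res}$ has $4\pi$ in place of $8\pi$, as a result of the error in the Green function. The printed upper limit in \eqref{full} is $2\tau_1\sqrt\e$. For a fixed smooth $F$ and $t=0$, this discards
\[
\frac{\e^{3/4}}{2\pi}\int_{2\tau_1}^\infty\omega\,\Im\check F(\omega)\,d\omega+o(\e^{3/4}),
\]
which is in general much larger than $\e^{5/4}$. The limit $\e^{1/2-\delta}$ is the one obtained in the proof in \cite[Section 6.2]{AZ}. That proof writes $\Im G^{ex}$ as $\frac{\sin k|x-x_0|}{2\pi|x-x_0|}$, which is exact when one point lies in the plane; the last assertion of our theorem recovers this form.

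Condition \eqref{quasi2} is the bound on the term called $I_5$ in that proof. In its printed form the signal is evaluated at $\tau_1$ instead of at the integration variable, which we read as a misprint. The range of $t$ is not specified in \cite{AZ}. The range in \eqref{signal} includes every fixed $t$ and is the one needed for the derivative bound in \cite[Lemma 6.3]{AZ}.

\end{document}
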